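\documentclass[a4paper]{article}
\usepackage{times}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}

\newcommand{\clip}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\| #1\right\|}

\title{Deterministic Impartial Selection:\\ A Tight Impossibility and a Splitting Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon et al.\ (2011) and Holzman and Moulin (2013) asked how $n$ agents who nominate each other can choose a winner so that no agent can influence whether he wins. Randomized mechanisms come within $o(n)$ nominations of the most popular agent. For deterministic mechanisms, the best possible loss was known only to lie between $3$ and the trivial bound $n-1$. We prove that it is exactly $n-1$. More generally, the loss is at least $d$ when each agent may nominate $d$ others. For short ballots, we give a deterministic splitting mechanism whose loss is $O(d\,n^{1/3})$. With one nomination per agent, this improves the best deterministic bound from $O(\sqrt n)$ to $O(n^{1/3})$.
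\end{abstract}

\section{Introduction}
\label{sec:intro}
In peer selection, the members of a group choose one of themselves. Examples are a committee that elects its chair, a scientific community that awards a prize, and a social network that looks for its most trusted user. Each agent submits a \emph{ballot} that nominates some of the others, and a \emph{mechanism} picks at most one winner. Since every voter is also a contestant, he might withhold a nomination from a rival. A mechanism is called \emph{impartial} if the ballot of an agent never affects whether he wins.

A second requirement is that the winner be popular. The \emph{loss} of a mechanism is the worst-case difference between the largest number of nominations received by an agent and the number received by the winner. With $n$ agents, the mechanism that ignores all ballots and always picks agent 1 is impartial and has loss $n-1$.

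\citet{alon2011} and \citet{holzman2013} showed that impartiality rules out a loss of zero. \citet{caragiannis2022} began the study of the optimal loss. They gave a randomized mechanism with expected loss $O(n^{2/3}\ln^{1/3}n)$. For deterministic mechanisms they proved a lower bound of $3$, and left open the gap between $3$ and $n-1$. \citet{cembrano2024} obtained a deterministic loss of $O(\sqrt{dn})$ when each ballot contains at most $d$ names. For unrestricted ballots this bound is vacuous and, as far as we know, the gap has remained open. The question is important because a prize or an office can rarely be awarded by lottery.

A natural baseline is the \emph{halving} technique on which \citet{muda} built their double auction MUDA. The participants are split in two, and the terms for each part are calculated from the reports of the other part. In our setting, each half picks the member of the other half whom it nominated most often. This is impartial, and the better of the two picks is at most $\lceil n/2\rceil-1$ nominations behind the most popular agent. However, there are two picks and only one prize. Choosing between them by a fair coin gives an expected loss of at most $\frac34(n-1)$. Our main result says that without the coin nothing nontrivial can be attained, by halving or by any other method.

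\begin{theorem}
\label{thm:negative}
Suppose each agent $j$ has a nonempty set $R_j$ of other agents, his \emph{referees}, and only they may nominate him. For every deterministic impartial mechanism, there is a profile of ballots in which some agent is nominated by all his referees, while the winner (if there is one) is nominated by nobody. Consequently, the loss of every deterministic impartial mechanism is:
\begin{itemize}
\item exactly $n-1$ when the ballots are unrestricted;
\item at least $d$ when each ballot contains at most $d\le n-1$ names.
\end{itemize}
\end{theorem}
The proof is in Section \ref{sec:negative}, which can be read right after Section \ref{sec:model}. It starts from a \emph{one-dimensional} family of sets, which has a single member of each cardinality (similar families appear in the analysis of MUDA). We restrict the nominators of each agent to such a family. This turns the profiles into an $n$-dimensional grid, to which we apply a topological argument.

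When $d$ is small, Theorem \ref{thm:negative} leaves room for splitting the agents without a coin. We do so in a mechanism called DISC (Deterministic Impartial Selection by Consistent splitting), in which the ballots themselves determine the split. The details are in Section \ref{sec:details}.

\begin{framed}
\noindent\textbf{DISC} (general scheme):
Divide the voting weight of each agent among a first jury, a second jury and a silent part, so that the following rules hold simultaneously.
\begin{enumerate}
\item Agents with many nominations from the first jury move from it to the second jury.
\item The leaders of the first jury's count leave the second jury.
\item Agents with many nominations from the second jury withdraw from both juries.
\end{enumerate}
Then use the two counts to pick a winner from among the silent agents.
\end{framed}

A split that depends on the ballots creates a difficulty that a random split does not have. An agent might nominate someone in order to push him off a jury, and thereby hurt a rival. We overcome this by making the moves so gradual that exactly one split obeys the rules. The ballot of a silent agent is then irrelevant even to the split.

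\begin{theorem}
\label{thm:strategic}
DISC is deterministic and impartial.
\end{theorem}

\begin{theorem}
\label{thm:loss}
When each ballot contains at most $d$ names, the loss of DISC is at most $12d(\lceil n^{1/3}\rceil+3)$.
\end{theorem}
These theorems are proved in Sections \ref{sec:strategic} and \ref{sec:loss}. Theorem \ref{thm:loss} improves on $O(\sqrt{dn})$ whenever $d=o(n^{1/3})$, and in particular for $d=1$, the plurality setting of Holzman and Moulin. It does not match our lower bound. Thus we settle the problem for unrestricted ballots, and only narrow the gap for short ballots.

\subsection{Related Work}
Splitting has a long history in mechanism design. It was used in auctions for digital goods \citep{goldberg2006} before it was applied to two-sided markets \citep{muda,mida}. In peer selection, random partitions are due to \citet{alon2011} and fixed partitions to \citet{holzman2013}. In all these works the partition is chosen before the reports are read.

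The mechanism closest to DISC is the Twin Threshold mechanism of \citet{cembrano2024}, which iteratively deletes the ballots of popular agents. Our first jury is a continuous version of their idea. The second jury, which recovers most of the deleted nominations, is what takes us below $\sqrt n$.

The earlier impossibility results for general mechanisms give only a constant loss. \citet{alon2011} showed that a deterministic impartial mechanism must sometimes pick an agent with no nominations although another agent has at least one. Theorem \ref{thm:negative} raises ``at least one'' to $n-1$. \citet{holzman2013} showed, for plurality ballots and a compulsory winner, that one cannot both always pick a unanimously nominated agent and never pick an agent without nominations. \citet{cembrano2024} extended the lower bound of $3$ to mechanisms that may pick nobody. \citet{caragiannis2022} proved growing lower bounds, but only for a restricted class that they call strong sample mechanisms.

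Other works relax the model. With randomization, the optimal multiplicative guarantee is $1/2$ \citep{fischer2015}, and the guarantee can approach $1$ when the most popular agent has many nominations \citep{bousquet2014}. Theorem \ref{thm:negative} shows that the latter result has no deterministic counterpart. Deterministic mechanisms that may pick several winners are studied by \citet{tamura2014} and \citet{bjelde2017}.

\section{Model}
\label{sec:model}
\paragraph{Agents and ballots.}
The set of agents is $N=\{1,\dots,n\}$, with $n\ge2$. A \emph{profile} $x$ specifies a ballot $x_i\subseteq N\setminus\{i\}$ for each agent $i$. Ballots may be empty, and contain at most $d$ names, where $1\le d\le n-1$. We write $i\to j$ if $j\in x_i$. The \emph{degree} $\deg(j)$ is the number of agents who nominate $j$, and $\Delta:=\max_j\deg(j)$.

\paragraph{Mechanisms.}
A deterministic \emph{mechanism} maps each profile either to a winner in $N$ or to ``nobody''. It is \emph{impartial} if, whenever two profiles differ only in the ballot of $i$, agent $i$ wins in both or in neither. Its \emph{loss} at a profile is $\Delta$ minus the degree of the winner, or $\Delta$ if nobody wins. The loss of the mechanism is the maximum over all profiles.\footnote{Allowing ``nobody'' only strengthens Theorem \ref{thm:negative}. If a winner is compulsory, one can erase the ballot of agent 1, run DISC, and let agent 1 win whenever DISC picks nobody. This is impartial and increases the loss by at most $1$.}

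\paragraph{Notation.}
We write $\clip{a}:=\min(1,\max(0,a))$ for a number $a$ clipped to $[0,1]$, and $\norm{\cdot}$ for the $\ell_1$ norm on $\mathbb R^N$. We use three elementary facts. Clipping does not increase distances. A product of numbers in $[0,1]$ changes by at most the sum of the changes in its factors. Finally, since each ballot has at most $d$ names, every $a\in\mathbb R^N$ satisfies
\begin{align}
\label{eq:spread}
\sum_{j\in N}\Big|\sum_{i:\,i\to j}a_i\Big|\le d\norm{a}.
\end{align}

\section{Mechanism Details}
\label{sec:details}
DISC uses two parameters:
\[
k:=\lceil n^{1/3}\rceil,\qquad \tau:=2d(k+3).
\]
Fix a profile. A \emph{withdrawal vector} $e\in[0,1]^N$ gives the fraction of each agent's weight that is withdrawn from both juries. We describe steps 1 and 2 for an arbitrary $e$. Step 3 determines which $e$ is used.

\paragraph{Step 1: The first jury.}
The \emph{first count} $s^e\in\mathbb R^N$ is the solution of
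\begin{align}
\label{eq:first}
s_j=\sum_{i:\,i\to j}(1-e_i)\big(1-\clip{s_i/\tau}\big)\qquad\text{for all } j\in N.
\end{align}
Let $y^e_i:=\clip{s^e_i/\tau}$. This is the fraction of $i$'s remaining weight that moves to the second jury.

\begin{lemma}
\label{lem:first}
Equation \eqref{eq:first} has a unique solution, and it is nonnegative. For all withdrawal vectors $e,e'$:
\[
\|s^e-s^{e'}\|\le 2d\norm{e-e'},\qquad \|y^e-y^{e'}\|\le\norm{e-e'}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:spread}, the right-hand side of \eqref{eq:first} is a Lipschitz function of $s$ with constant $d/\tau\le1/2$. By Banach's fixed-point theorem there is a unique solution. It is nonnegative since the right-hand side is. Subtracting the equations for $e$ and $e'$ and using \eqref{eq:spread} gives
\[
\|s^e-s^{e'}\|\le d\norm{e-e'}+\tfrac12\|s^e-s^{e'}\|,
\]
which is the first bound. The second follows since $2d\le\tau$.
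\end{proof}

\paragraph{Step 2: The leaders.}
We would like to silence the agent with the highest first count, but his identity can jump when $e$ changes slightly. We smooth the jumps by averaging over the level sets of $e$, as in the extension of set functions due to \citet{lovasz1983}.

For $\rho\in(0,1]$, let $e[\rho]$ be the vector whose $i$-th entry is $1$ if $e_i\ge\rho$ and $0$ otherwise. The \emph{leader at level $\rho$} is the agent $j$ who maximizes $s_j^{e[\rho]}$, with ties broken in favor of the smaller index. Let $\mu^e_j$ be the total length of the levels at which $j$ is the leader, so that $\sum_j\mu^e_j=1$. Define
\[
z^e_j:=\clip{(k+1)\,\mu^e_j}.
\]
This is the fraction of $j$'s weight in the second jury that is silenced.

The levels $\rho$ at which $e[\rho]\ne e'[\rho]$ have total length at most $\norm{e-e'}$, and at all other levels the leader is the same for $e$ and $e'$. Hence $\|\mu^e-\mu^{e'}\|\le2\norm{e-e'}$, and
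\begin{align}
\label{eq:z}
\|z^e-z^{e'}\|\le2(k+1)\norm{e-e'}.
\end{align}

\paragraph{Step 3: The second jury.}
The \emph{second count} is
\begin{align}
\label{eq:second}
h^e_j:=\sum_{i:\,i\to j}(1-e_i)\,y^e_i\,(1-z^e_i).
\end{align}
We call $e$ \emph{consistent} if
\begin{align}
\label{eq:consistent}
e_j=\clip{h^e_j/\tau-1}\qquad\text{for all } j\in N.
\end{align}
So an agent starts to withdraw when his second count passes $\tau$, and is completely withdrawn when it reaches $2\tau$.

\begin{lemma}
\label{lem:unique}
Every profile has exactly one consistent withdrawal vector.
\end{lemma}
\begin{proof}
By \eqref{eq:spread}, Lemma \ref{lem:first} and \eqref{eq:z},
\[
\|h^e-h^{e'}\|\le d\big(1+1+2(k+1)\big)\norm{e-e'}=2d(k+2)\norm{e-e'}.
\]
So the right-hand side of \eqref{eq:consistent} maps $[0,1]^N$ to itself with Lipschitz constant at most $\frac{k+2}{k+3}<1$, and Banach's theorem applies.
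\end{proof}
From now on $e$ denotes the consistent vector, and we write $s,y,\mu,z,h$ without the superscript $e$.

\paragraph{Step 4: Selection.}
Agent $j$ is a \emph{candidate} if at least one of the following holds:
\begin{itemize}
\item[(a)] $e_j=1$;
\item[(b)] $z_j=1$ and $s_j\ge2\tau$.
\end{itemize}
The winner is the candidate with the highest \emph{score} $s_j+h_j$, with ties broken in favor of the smaller index. If there are no candidates, nobody wins.

\begin{example}
Let $d=1$ and let $n$ be large. There are $10\tau$ popular agents, each nominated by $3\tau$ agents whom nobody nominates. All the popular agents nominate Alice, and all other ballots are empty.

Each popular agent has a first count of $3\tau$, so he leaves the first jury. Alice's first count is therefore $0$, although her degree is $10\tau$. The leader at every level is the popular agent with the smallest index, say Bob. The other popular agents sit in the second jury and give Alice a second count of $10\tau-1$. So the vector that withdraws Alice alone is consistent. Alice is a candidate by (a), Bob is a candidate by (b), and Alice wins. \qed
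\end{example}

\section{Strategic Properties of DISC}
\label{sec:strategic}
We first show that few agents withdraw. As a result, the first count is almost the same at all levels.

\begin{lemma}
\label{lem:few}
At most $k$ agents have $e_j>0$. Moreover, $\|s^{e[\rho]}-s\|\le\tau$ for every $\rho\in(0,1]$.
\end{lemma}
\begin{proof}
By \eqref{eq:spread} we have $\norm{s}\le dn$, so $\norm{y}\le dn/\tau$, so $\norm{h}\le d^2n/\tau$. An agent with $e_j>0$ has $h_j>\tau$. The number of such agents is thus at most $d^2n/\tau^2\le n/k^2\le k$.

The vectors $e[\rho]$ and $e$ differ only at these agents, so $\norm{e[\rho]-e}\le k$. Lemma \ref{lem:first} now gives $\|s^{e[\rho]}-s\|\le2dk\le\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strategic}]
By Lemmas \ref{lem:first} and \ref{lem:unique}, the outcome is a function of the profile. Let $c$ be a candidate at profile $x$, and let $x'$ differ from $x$ only in the ballot of $c$. We show that the vector $e$ that is consistent for $x$ yields the same quantities at $x'$.

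Let $f$ be either $e$ or one of the vectors $e[\rho]$. Consider the weight of $c$ in the corresponding first count at $x$:
\[
(1-f_c)\big(1-\langle s^f_c/\tau\rangle\big).
\]
If $c$ satisfies (a), then $f_c=1$. If $c$ satisfies (b), then $s^f_c\ge2\tau-\tau=\tau$ by Lemma \ref{lem:few}. In both cases the weight is zero. So $s^f$ also solves the first-count equation at $x'$, and by Lemma \ref{lem:first} it is the only solution.

It follows that $s$, $y$, the leaders at all levels, and $z$ are the same at $x'$ as at $x$. The weight of $c$ in the second count \eqref{eq:second} is zero too, since $e_c=1$ or $z_c=1$. Therefore $h$ is the same, and $e$ is consistent for $x'$. By Lemma \ref{lem:unique}, it is the vector that DISC uses at $x'$. Hence the two profiles have the same candidates, the same scores and the same winner.

Now take any two profiles that differ only in the ballot of an agent $i$. If $i$ wins in one of them then he is a candidate there, so he also wins in the other.
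\end{proof}

\section{Loss Analysis}
\label{sec:loss}
This section proves Theorem \ref{thm:loss}, whose bound equals $6\tau$. The loss has two sources: some nominations are not counted, and the most popular agent might not be a candidate.

\subsection{Uncounted nominations}
The total weight of agent $i$ in the two juries is $(1-e_i)(1-y_iz_i)$, which lies between $1-e_i-z_i$ and $1$. We have $\norm{e}\le k$ by Lemma \ref{lem:few}, and $\norm{z}\le k+1$ by definition. Since $2k+1\le\tau$, every agent $j$ satisfies
\begin{align}
\label{eq:score}
\deg(j)-\tau\le s_j+h_j\le\deg(j).
\end{align}

\subsection{A popular candidate}
If $\Delta\le6\tau$ there is nothing to prove, so assume $\Delta>6\tau$. Let $a$ be an agent of degree $\Delta$. We find a candidate with score at least $\Delta-4\tau$.

If $h_a\ge2\tau$, then $e_a=1$. So $a$ is a candidate, and by \eqref{eq:score} his score is at least $\Delta-\tau$.

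Otherwise, \eqref{eq:score} gives $s_a\ge\Delta-3\tau$. Since $e$ has at most $k$ positive entries, $e[\rho]$ takes at most $k+1$ different values. Hence some agent $c$ has $\mu_c\ge1/(k+1)$, and so $z_c=1$. Let $\rho$ be a level at which $c$ is the leader. Then $s^{e[\rho]}_c\ge s^{e[\rho]}_a$, so by Lemma \ref{lem:few},
\[
s_c\ \ge\ s_a-\|s^{e[\rho]}-s\|\ \ge\ \Delta-4\tau\ >\ 2\tau .
\]
Thus $c$ is a candidate, and his score is at least $\Delta-4\tau$.

In both cases the winner's score is at least $\Delta-4\tau$, and by \eqref{eq:score} so is his degree. \qed

\section{Lower-Bound Analysis}
\label{sec:negative}
This section proves Theorem \ref{thm:negative}. Fix the referee sets $R_j$ and a deterministic impartial mechanism. We arrange some of the profiles in a grid and label its cells according to the winners. We show that impartiality forbids a chain of cells that carries all the labels, and that such a chain must exist unless the promised profile does.

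\subsection{A grid of profiles}
Let $m_j:=|R_j|\ge1$, and order each $R_j$ arbitrarily. Consider the box
\[
B:=[0,m_1]\times\dots\times[0,m_n].
\]
An integer point $t\in B$ represents the profile in which each agent $j$ is nominated by exactly his first $t_j$ referees. We give $t$ a label in $\{0,1,\dots,n\}$. The label is $w$ if agent $w$ wins at this profile and $t_w>0$. It is $0$ if nobody wins or the winner has no nominations. Our goal is to find a point with label $0$ at which $t_j=m_j$ for some $j$.

A \emph{cell} is a product $I_1\times\dots\times I_n\subseteq B$ in which each $I_j$ is either a single integer or an interval $[a,a+1]$ with integer $a$. Its \emph{dimension} is the number of intervals, and its \emph{corners} are its integer points. For each $j$ with $I_j=[a,a+1]$, we call the $(a+1)$-th referee of $j$ an \emph{owner} of the cell. He is the agent whose ballot changes when we cross the cell in direction $j$. We need three properties.
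\begin{itemize}
\item[(P1)] A cell of dimension $r$ has at most $r$ owners.
\item[(P2)] If $Q\subseteq Q'$ are cells, then every owner of $Q$ is an owner of $Q'$.
\item[(P3)] If a one-dimensional cell is owned by $i$, and one of its two corners has label $i$, then so does the other.
\end{itemize}
The first two follow from the definition. For (P3), the two profiles differ only in whether $i$ nominates some $j\ne i$. So $t_i$ is the same in both, and by impartiality $i$ wins in both or in neither.

We extend the labels from the integer points to all cells by the following rule.
\begin{quote}
Each cell receives the label of one of its corners. If some corner has a label that is not an owner of the cell, then such a label is chosen.
\end{quote}
The label $0$ is not an agent, so it is never an owner.

A \emph{full chain} is a sequence of cells $Q_0\subset Q_1\subset\dots\subset Q_n$, where $Q_r$ has dimension $r$, whose labels are all different. Every label in $\{0,\dots,n\}$ occurs in a full chain.

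\subsection{Impartiality forbids a full chain}
\begin{lemma}
\label{lem:nochain}
There is no full chain.
\end{lemma}
\begin{proof}
Suppose $Q_0\subset\dots\subset Q_n$ is a full chain, and let $i$ be the owner of $Q_1$.

Let $r\ge1$. The $r+1$ different labels of $Q_0,\dots,Q_r$ all occur at corners of $Q_r$. By (P1), at least one of them is not an owner of $Q_r$. By the labeling rule, the label of $Q_r$ is therefore not an owner of $Q_r$. But $i$ is an owner of $Q_r$ by (P2). So none of $Q_1,\dots,Q_n$ has label $i$.

The label $i$ occurs somewhere in the chain, so it is the label of $Q_0$, which is a corner of $Q_1$. By (P3), both corners of $Q_1$ have label $i$. Then $Q_1$ has label $i$, a contradiction.
\end{proof}

\subsection{The boundary of the grid}
The next lemma is a cubical form of Sperner's lemma \citep[cf.][]{kuhn1960}. We derive it from the Poincar\'e--Miranda theorem \citep{miranda1940}, which states the following. Let $g:B\to\mathbb R^n$ be continuous, and suppose that for every $j$ we have $g_j\le0$ on the face $t_j=0$ and $g_j\ge0$ on the face $t_j=m_j$. Then $g$ has a zero in $B$.

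\begin{lemma}
\label{lem:chain}
If no integer point on any of the faces $t_j=m_j$ has label $0$, then there is a full chain.
\end{lemma}
\begin{proof}
Take the barycentric subdivision of the grid. It is a triangulation of $B$ whose vertices are the centers of the cells, and whose simplices correspond to chains of nested cells. Define $g$ at the center of a cell to be the $j$-th unit vector if the cell has label $j\ge1$, and $(-1,\dots,-1)$ if it has label $0$. Extend $g$ affinely to each simplex. The resulting function is continuous.

Each face of $B$ is a union of simplices whose cells lie in that face. On the face $t_j=0$ no integer point has label $j$, by the definition of the labels. So no cell in this face has label $j$, and $g_j\le0$ there. On the face $t_j=m_j$ no integer point has label $0$, by assumption. So no cell in this face has label $0$, and $g_j\ge0$ there.

Hence $g(t^*)=0$ for some $t^*\in B$. Write $t^*$ as a convex combination of the vertices of a simplex that contains it, and let $\alpha_l$ be the total weight of the vertices with label $l$. For every $j\geq 1$ we have $0=g_j(t^*)=\alpha_j-\alpha_0$, so all the $\alpha_l$ equal $1/(n+1)$. The chain of this simplex therefore carries all $n+1$ labels. Its cells have different dimensions, so it is a full chain.
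\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
By Lemmas \ref{lem:nochain} and \ref{lem:chain}, some integer point $t$ has label $0$ and satisfies $t_j=m_j$ for some $j$. At this profile $j$ is nominated by all his referees, and the winner, if there is one, has no nominations.

Now let $R_j:=\{j+1,\dots,j+d\}$, with indices modulo $n$. Every agent is a referee of exactly $d$ others, so all ballots in the grid have at most $d$ names. At the profile just found, the loss is $d$. For unrestricted ballots take $d=n-1$, and note that the loss can never exceed $n-1$.
\end{proof}

\subsection{Consequences}
Random halving is impartial for every outcome of its coins, so it is a lottery over deterministic impartial mechanisms. Theorem \ref{thm:negative} bounds the amount of randomness that any such lottery needs.

\begin{corollary}
With unrestricted ballots, a fixed lottery over $L$ deterministic impartial mechanisms has expected loss at least $(n-1)/L$ at some profile.
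\end{corollary}
\begin{proof}
Some mechanism has probability at least $1/L$. Take a profile at which it loses $n-1$. The losses of the others are nonnegative.
\end{proof}
In particular, no constant number of coin tosses suffices for such a lottery to have loss $o(n)$.

The theorem also extends to the selection of a committee of at most $q$ agents. Here impartiality means that no agent affects his own membership. The loss is the sum of the $q$ highest degrees minus the sum of the degrees in the committee.

\begin{corollary}
With unrestricted ballots and $2\le q\le n/2$, every deterministic impartial committee mechanism has loss at least $\lfloor(n-1)/2\rfloor$.
\end{corollary}
\begin{proof}
Let $D:=\lfloor(n-1)/2\rfloor$, and suppose the loss is always smaller than $D$. Designate $q-1$ agents as stars, each nominated by all other agents. There remain $n-q+1>D$ ordinary agents. Give each of them $D$ ordinary referees, and consider the profiles in which only these referees nominate him.

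If a committee omits a star, we can add that star, removing an ordinary member if necessary. This raises the total degree by at least $n-1-D\ge D$. So the mechanism selects all the stars at all these profiles, and hence at most one ordinary agent. It thus defines an impartial single-winner mechanism on the ordinary agents. At the profile given by Theorem \ref{thm:negative} the committee loses $D$, a contradiction.
\end{proof}

\section{Future Work}
For ballots of at most $d$ names, the optimal deterministic loss is now known to lie between $d$ and $O(\min(\sqrt{dn},\,d\,n^{1/3}))$. We do not know its order of growth even for $d=1$. A third jury might reduce the exponent. The obstacle is the factor $k+1$ in \eqref{eq:z}, which forces the threshold $\tau$ to exceed the number of agents who withdraw.

DISC is defined through exact fixed points. They can be approximated quickly by iteration, but step 4 makes exact comparisons, and we do not claim a polynomial running time. It would be useful to have a combinatorial mechanism with the same loss.

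Finally, suppose two winners are allowed and only the better one counts. Halving then has loss at most $\lceil n/2\rceil-1$. Is this optimal among deterministic impartial mechanisms?

\end{document}
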